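\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\title{A criterion for the homotopy reduction of Hopf Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Expls}[Lem]{Examples}

\newcommand\pf{\begin{proof}}
\newcommand\epf{\end{proof}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\rk{\operatorname{rk}}
\newcommand\gr{\operatorname{gr}}
\newcommand\id{{\operatorname{id}}}
\newcommand\cH{\mathcal{H}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\cto{\rightsquigarrow}
\renewcommand\o{\otimes}
\newcommand\sw[1]{{}_{(#1)}}

\numberwithin{equation}{section}

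\begin{document}

\maketitle

\noindent
{\sc Abstract}.
{\it Kassel and Schneider proved that, up to homotopy, the Galois extensions
for a Drinfeld-Jimbo quantum group are those for its group of group-like
elements. We characterize the pointed Hopf algebras with this property, over any
field. When the infinitesimal braiding is finite-dimensional, they are the ones
that can be reduced to the group algebra by finitely many twists and gradings.
The proof rests on a Whitehead theorem valid for all Hopf algebras with
bijective antipode.}

\bigskip

\section*{Introduction}

Our aim is to find out exactly when the homotopy classification of Hopf Galois
extensions can be transferred from a Hopf algebra to a smaller one.

Let $\cH_B(H)$ be the set of homotopy classes of faithfully flat $H$-Galois
extensions of an algebra $B$, in the sense of Kassel \cite{K} and of Kassel and
Schneider \cite{KS}. If $G$ is the group of group-like elements of $H$, there is
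a restriction map
\begin{equation}\label{restriction}
\cH_B(H)\to \cH_B(k[G]).
\end{equation}
By \cite[Theorem 4.5]{KS} it is bijective for every $B$ when
$H=U_q(\mathfrak g)$. Let us say that $H$ \emph{collapses} onto a Hopf subalgebra
$K$ if, after a twist by a 2-cocycle trivial on $K$, it becomes an $\N$-graded
Hopf algebra with $K$ as its part of degree~0. The proof in \cite{KS} consists in
showing that a collapse does not change $\cH_B$, and that $U_q(\mathfrak g)$
collapses onto $k[G]$.

Many more pointed Hopf algebras have since been recognized as twists of graded
ones. They include the generalized quantum groups of Masuoka \cite{Ma}, all
finite-dimensional complex pointed Hopf algebras with abelian group, by a theorem
of Angiono and Garc\'{\i}a Iglesias \cite{AG}, and various families with
non-abelian group (see \cite{AGu} and its references). For $B=k$, homotopy classes
were computed by Aubriot \cite{Au} and Bichon \cite{Bi}. In all these cases
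\eqref{restriction} is bijective because of a single collapse. We know of no
necessary condition in the literature.

Our main result, contained in Theorem \ref{main}, is a necessary and sufficient
one. {\it Let $H$ be a pointed Hopf algebra over any field, with infinitesimal
braiding of finite dimension $r$. Then \eqref{restriction} is bijective for all
$B$ if and only if there is a chain
$$H=H^0\supset H^1\supset\dots\supset H^n=k[G],\qquad n\le r,$$
in which each term collapses onto the next.}

Section 1 puts homomorphisms and twists of Hopf algebras into one category, whose
arrows we call correspondences. It uses the description of Galois extensions by
monoidal functors due to Ulbrich \cite{U} and Schauenburg \cite{Sch}.

In Section 2 we attach to every Hopf algebra $L$ an algebra $B_L$ of triangular
$8\times8$ matrices such that, for all $H$,
$$\cH_{B_L}(H)\cong[H,L],$$
the set of homotopy classes of correspondences from $H$ to $L$. This gives a
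criterion with no finiteness hypothesis (Theorem \ref{whitehead}):
{\it a Hopf algebra map $K\to H$ induces bijections $\cH_B(H)\to\cH_B(K)$ for all
$B$ if and only if it is invertible up to homotopy as a correspondence, and it is
enough to test $B_K$ and $B_H$.} Algebras with prescribed bimodules or
endomorphisms have been built in other settings, for instance in \cite{FR} and
\cite{Pe}.

In Section 3 we turn homotopies into gradings. Besides the main result, we find
that a Hopf algebra $H$ satisfying a finiteness condition, pointed or not, has a
\emph{core} $H'\subset H$, unique up to twisting, with
$$\cH_B(H)\cong\cH_B(H'),$$
and that cores classify such Hopf algebras up to homotopy. The name comes from
Stong's theory of finite spaces \cite{St}. The use of maximal tori and of
valuations of eigenvalues to produce gradings is borrowed from the study of
algebraic monoids \cite{Pu} and of Lie algebras \cite{Co}.

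Section 4 shows that the main result is sharp. One collapse does not always
suffice, and the hypothesis $r<\infty$ cannot be dropped. The map
\eqref{restriction} may fail to be injective even for $B=k$. Finally, the theorem
of Kassel and Schneider is false for Lusztig's form of $U_q(\mathfrak g)$ at a root
of unity.

\medskip

We work over a field $k$. Hopf algebras are assumed to have a bijective antipode,
which is automatic for pointed ones, and 2-cocycles are normalized and
invertible. We write $H_0$ for the coradical of $H$, $*$ for convolution, and
$V_R=R\o V$ for extension of scalars. Sweedler notation and the twist $H^\sigma$
are as in \cite{KS}.

\section{Correspondences}

Let $R$ be $k$ or $k[t]$. An \emph{$H$-Galois extension of $B$ over $R$} will mean
a right $H_R$-Galois extension $A$ of $B_R$ with ground ring $R$ which is
faithfully flat as a right $B_R$-module. Morphisms are the identity on $B_R$; they
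are always bijective \cite[Lemma 1.1]{KS}. By \cite[Theorem I]{S}, $A$ is an
injective $H$-comodule. If $R=k[t]$, we put $[i]_*A=A/(t-i)A$ for $i=0,1$.
Homotopy equivalence $\approx$ is generated by isomorphism and the relations
$[0]_*A\sim[1]_*A$, and $\cH_B(H)$ is the set of classes of extensions over $k$.

For a left $H_R$-comodule $V$, let $F_A(V)=A\Box_HV\subset A\o_RV$ be the cotensor
product. It is a $B_R$-bimodule on which $R$ acts centrally. The following facts
are known (see \cite{Sch}).

\begin{Lem}\label{functor}
Let $A$ be an $H$-Galois extension of $B$ over $R$.
\begin{enumerate}
\item $F_A$ is exact, and $F_A(V)\o_RN\cong F_A(V\o_RN)$ for any $R$-module $N$.
\item Multiplication induces $F_A(V)\o_{B_R}F_A(W)\cong F_A(V\o_RW)$.
\item If $V$ is a finite-dimensional left $H$-comodule, there are $B_R$-bimodules
$M_r$ $(r\in\mathbb Z)$, finitely generated projective on both sides, such that
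$M_0=F_A(V_R)$ and $M_{r+1}$ is the dual of the right $B_R$-module $M_r$.
\end{enumerate}
\end{Lem}

\pf
Flatness and the Galois map give
\begin{equation}\label{trivialization}
A\o_{B_R}F_A(V)\cong(A\o_{B_R}A)\Box_HV\cong A\o_RV.
\end{equation}
Thus (1) and (2) hold after applying the faithful exact functor $A\o_{B_R}-$, and
hence before. Since the antipode is bijective, $V$ has iterated duals on both
sides. By (2), $F_A$ preserves dual pairs, and this gives (3).
\epf

\begin{Def}
A \emph{correspondence} $P:K\cto H$ over $R$ is a $K$-Galois extension $P$ of $k$
over $R$, together with an $R$-linear left $H$-comodule algebra structure that
commutes with the right $K$-coaction. If $R$ is not mentioned, then $R=k$.
\end{Def}

For $A$ as above, $P^*A=F_A(P)$ is a $K$-Galois extension of $B$ over $R$. Indeed,
by Lemma \ref{functor} its coinvariants and its Galois map are the images under
$F_A$ of those of $P$. It is faithfully flat since, by \eqref{trivialization},
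$$A\o_{B_R}(P^*A\o_{B_R}N)\cong(A\o_{B_R}N)\o_RP$$
for every left $B_R$-module $N$.

In particular, $P:K\cto H$ and $Q:H\cto L$ have a composite
$Q\circ P=Q\Box_HP:K\cto L$. Lemma \ref{functor}~(1) gives
$(Q\circ P)^*A\cong P^*Q^*A$. So isomorphism classes of correspondences form a
category, with $H$ itself as the identity of $H$. Its invertible arrows are the
bi-Galois objects, which correspond to the $k$-linear monoidal equivalences of
comodule categories \cite{Sch}.

For $R=k[t]$ the natural map $[i]_*(P^*A)\to([i]_*P)^*([i]_*A)$ is a morphism of
Galois extensions, hence is bijective. We define $\sim$ and $\approx$ for
correspondences as for extensions, and write $[K,H]$ for the set of classes of
correspondences $K\cto H$. By what precedes, composition passes to these classes,
and $P^*:\cH_B(H)\to\cH_B(K)$ depends only on the class of $P$. We call $P$
\emph{homotopy invertible} if $Q\circ P\approx\id_K$ and $P\circ Q\approx\id_H$ for
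some $Q$.

A \emph{twisted homomorphism} $(\varphi,\sigma):K\cto H$ consists of a 2-cocycle
$\sigma$ of $K$ and a Hopf algebra map $\varphi:K^\sigma\to H$. Thus $\varphi$ is a
unital coalgebra map with
\begin{equation}\label{twistedhom}
\sigma(x\sw1,y\sw1)\,\varphi(x\sw2y\sw2)
=\varphi(x\sw1)\varphi(y\sw1)\,\sigma(x\sw2,y\sw2).
\end{equation}
The definition makes sense over any commutative $k$-algebra. The associated
correspondence is the algebra ${}_\sigma K$ with product
$\sigma(x\sw1,y\sw1)x\sw2y\sw2$, right coaction $\Delta$ and left coaction
$(\varphi\o\id)\Delta$. Every correspondence whose underlying extension is
${}_\sigma K$ has this form: if $\rho$ is its left coaction, take
$\varphi=(\id\o\eps)\rho$. The isomorphism $\eps\o\id:H\Box_HK\to K$ shows that
\begin{equation}\label{composition}
(\psi,\tau)\circ(\varphi,\sigma)=(\psi\varphi,\tau^\varphi*\sigma),
\quad\text{where }\tau^\varphi=\tau(\varphi\o\varphi).
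\end{equation}

We identify a Hopf algebra map $\varphi$ with $(\varphi,\eps\o\eps)$; then
$\varphi^*$ is the map of \cite{KS}. The twist $(\id,\sigma):K\cto K^\sigma$ has the
inverse $(\id,\sigma^{-1})$. Hence $(\varphi,\sigma)$ is invertible if $\varphi$ is
bijective. The converse also holds. For then corestriction along $\varphi$ is an
equivalence, and a coalgebra is determined by its comodule category with the
forgetful functor.

\begin{Def}
We say that $H$ \emph{collapses} onto a Hopf subalgebra $K$, and write
$H\searrow K$, if there are a 2-cocycle $\tau$ of $H$ equal to $\eps\o\eps$ on
$K\o K$ and an $\N$-grading of the Hopf algebra $H^\tau$ with $H^\tau(0)=K$. We
call $H$ \emph{minimal} if $H\searrow K$ implies $K=H$.
\end{Def}

The next statement is \cite[Corollary 2.11]{KS} in the present language.

\begin{Prop}\label{collapse}
If $H\searrow K$, then the inclusion $\iota:K\to H$ is homotopy invertible, with a
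twisted homomorphism as homotopy inverse.
\end{Prop}

\pf
Let $\pi:H^\tau\to K$ be the projection, and let $t^{\deg}$ multiply $H^\tau(n)$ by
$t^n$. Then $(\pi,\tau)\circ\iota=\id_K$, and
$(\id,\tau^{-1})\circ t^{\deg}\circ(\id,\tau)$ is a homotopy from
$\iota\circ(\pi,\tau)$ to $\id_H$.
\epf

\section{Galois extensions of triangular algebras}

Call an algebra $B$ \emph{triangular} if $1=e_0+\dots+e_n$ for orthogonal
idempotents $e_i$ such that the spaces $B_{ij}=e_iBe_j$ satisfy $B_{ii}=ke_i$, and
$B_{ij}\neq0$ exactly when $i\le j$. Put $C_{ij}=\dim B_{ij}\in\N\cup\{\infty\}$.
We use the convention $0\cdot\infty=0$.

\begin{Lem}\label{matrices}
Let $m_r$ $(r\in\mathbb Z)$ be square matrices with entries in $\N$ such that
$m_{r+1}^TC=Cm_r$ for all $r$. Then every $m_r$ is diagonal.
\end{Lem}

\pf
Denote by $(r;i,j)$ the equation
$$\sum_{l\le j}m_{r+1}(l,i)\,C_{lj}=\sum_{l\ge i}C_{il}\,m_r(l,j).$$

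We first show that $m_r$ is diagonal for $r\ll0$, using only the equations with
$r\ll0$. By $(r;0,0)$ the sequence $m_r(0,0)$ is non-decreasing, so it is constant
for $r\ll0$. The same equation then gives $m_r(l,0)=0$ for $l>0$, and $(r;i,0)$
gives $m_{r+1}(0,i)=0$ for $i>0$. We may therefore delete row and column $0$ and
use induction on $n$.

It remains to show that $m_{r+1}$ is diagonal if $m_{r-1}$ and $m_r$ are. By the
equations $(r-1;i,j)$ these two have the same diagonal $(w_i)$, and $w_i=w_j$ if
$0<C_{ij}<\infty$. Now $(r;i,j)$ gives successively $m_{r+1}(j,i)=0$ for $j<i$,
then $m_{r+1}(i,i)=w_i$, and then $m_{r+1}(j,i)=0$ for $j>i$ with $C_{ij}<\infty$.
Suppose that some column of $m_{r+1}$ has a non-zero entry off the diagonal, and
let $i$ be the first such column. The right side of $(r+1;i,i)$ is then infinite.
For $l<i$ the right side of $(r+1;i,l)$ vanishes, so $m_{r+2}(l,i)=0$. Hence the
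left side of $(r+1;i,i)$ is $m_{r+2}(i,i)<\infty$, a contradiction.
\epf

\begin{Prop}\label{corners}
Let $B$ be triangular and $A$ an $H$-Galois extension of $B$ over $R$. Then
$A_i=e_iAe_i$ is an $H$-Galois extension of $k$ over $R$, and the multiplication
maps
$$A_i\o B_{ij}\to e_iAe_j\leftarrow B_{ij}\o A_j$$
are bijective for all $i,j$.
\end{Prop}

\pf
The quotient of $B_R$ by a nilpotent ideal is $R^{n+1}$, and $R$ is a principal
ideal domain. So a finitely generated projective left $B_R$-module is a direct sum
of modules $B_Re_l$, with unique multiplicities, and likewise on the right.

Take $V$ and $M_r$ as in Lemma \ref{functor}~(3), and write
$M_re_j\cong\bigoplus_l(B_Re_l)^{m_r(l,j)}$. As $M_{r+1}e_i$ is the dual of
$e_iM_r$, we have $e_iM_r\cong\bigoplus_l(e_lB_R)^{m_{r+1}(l,i)}$. Computing the
rank of the free $R$-module $e_iM_re_j$ in two ways, we get $m_{r+1}^TC=Cm_r$.
Hence $m_0$ and $m_1$ are diagonal. This means that, for $M=F_A(V_R)$, the maps
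$Be_j\o e_jMe_j\to Me_j$ and $e_iMe_i\o e_iB\to e_iM$ are bijective. Since
$A\cong F_A(H_R)$ is a directed union of such bimodules, the second assertion
follows.

Consequently $e_iA\o_{B_R}Ae_i\cong A_i\o_RA_i$. Multiplying the Galois map of $A$
by $e_i$ on both sides, we see that the Galois map of $A_i$ is bijective. The
coinvariants of $A_i$ are $Re_i$. Finally, $A_i$ is faithfully flat over $R$,
because $A\o_{B_R}(Be_i\o N)\cong Be_i\o(A_i\o_RN)$ for all $R$-modules $N$.
\epf

We now fix a Hopf algebra $L$ and construct $B_L$. Choose a basis $(h_\alpha)$ of
$L$ indexed by a well-ordered set. Let $X$ be the coalgebra with a basis of
group-like elements $x_\alpha$, with the same indices and with trivial $L$-action.
Let $\bar L=\{\bar h\mid h\in L\}$ be a copy of the coalgebra $L$, on which $L$ acts
by left multiplication. Put
$$U=\bar L\oplus X,\qquad\Lambda=T(U)/(U^{\o3})=k\oplus U\oplus(U\o U).$$
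Then $U$ is a coalgebra and $\Lambda$ is a left $L$-module algebra. Let
$\eta:\Lambda\to k$ be the projection, and define $\mu:\bar L\o X\to\bar L$ by
$\mu(\bar h\o x_\alpha)=\overline{hh_\alpha}$. The following are $L$-submodules of
$\ker\eta$:
\begin{gather*}
Y_1=\bar L,\qquad Y_2=X,\qquad Y_3=\{u+\Delta(u)\mid u\in U\},\\
Y_4=\{\mu(w)+w\mid w\in\bar L\o X\},\qquad
Y_5=\sum_{\alpha\ge\beta}k\,x_\alpha\o x_\beta.
\end{gather*}
For $0\le i\le j\le7$ put
$$\Lambda_{ij}=\begin{cases}
k&\text{if }i=0\text{ or }j\le i+1,\\
k\oplus Y_i&\text{if }i\ge1\text{ and }j=i+2,\\
\Lambda&\text{if }i\ge1\text{ and }j\ge i+3.
\end{cases}$$
Let $B_L=\bigoplus_{i\le j}\Lambda_{ij}e_{ij}$, where the $e_{ij}$ are matrix units.
The product is matrix multiplication, followed by $\eta$ in row $0$. This is a
triangular algebra, finite-dimensional if $L$ is, and an $L$-module algebra for
the entrywise action.

The smash product $B_L\#L$ is an $L$-Galois extension of $B_L$; it is free on the
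right since the antipode is bijective. For $P:H\cto L$ over $R$, the extension
$P^*((B_L\#L)_R)$ is $B_L\#P$, that is, $B_L\o P$ with the product
$$(b\o p)(b'\o p')=b\,(p\sw{-1}\cdot b')\o p\sw0p'.$$

\begin{Thm}\label{represent}
For all Hopf algebras $H$ and $L$, the assignment $P\mapsto B_L\#P$ is a bijection
from the isomorphism classes of correspondences $H\cto L$ over $R$ to those of
$H$-Galois extensions of $B_L$ over $R$. It induces a bijection
$$[H,L]\cong\cH_{B_L}(H),$$
natural in $H$ with respect to correspondences.
\end{Thm}

\pf
The second assertion follows from the first, applied to $k$ and $k[t]$, and from
Section 1. The assignment is injective because $P$ is the centralizer of the
$e_{ij}$ in $B_L\#P$, and its $L$-coaction is recovered from
$p\,(\bar1e_{17})=(\overline{p\sw{-1}}\,e_{17})\,p\sw0$. To prove surjectivity, let
$A$ be an $H$-Galois extension of $B_L$ over $R$.

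(a) Since $\Lambda_{i,i+1}=k$, Proposition \ref{corners} shows that the equation
$ae_{i,i+1}=e_{i,i+1}a'$ defines an isomorphism $a\mapsto a'$ of comodule algebras
from $A_i$ to $A_{i+1}$. Hence the centralizer $P$ of all the $e_{ij}$ in $A$
projects isomorphically onto each $A_i$. So $P$ is an $H$-Galois extension of $k$
over $R$, and multiplication $B_L\o P\to A$ is bijective. Moving $P$ across
$\Lambda_{ij}e_{ij}$ defines $R$-linear $H$-colinear bijections
$$c_{ij}:P\o\Lambda_{ij}\to\Lambda_{ij}\o P.$$

Put $c=c_{17}$. For $i\ge1$, multiplication by $e_{1i}$ on the left and by $e_{j7}$
on the right shows that $c_{ij}$ is the restriction of $c$. Multiplication by
$e_{01}$ shows that $(\eta\o\id)c=\id\o\eta$. Therefore $c$ maps $P\o Y_i$
bijectively onto $Y_i\o P$ for $1\le i\le5$. In particular $c(P\o U)=U\o P$. Since
$(ue_{14})(u'e_{47})=(u\o u')e_{17}$, we have $c=(\id\o c)(c\o\id)$ on $P\o U\o U$.
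The stability of $Y_3$ and $Y_4$ now says that $c$ commutes with $\Delta$ and with
$\mu$.

(b) We claim that $c(p\o x_\gamma)=x_\gamma\o p$ for all $p$ and $\gamma$. Write
$c(p\o x_\beta)=\sum_\alpha x_\alpha\o u_{\alpha\beta}(p)$. Commutation with $\Delta$
and the stability of $Y_5$ give
\begin{gather}
u_{\alpha'\beta}u_{\alpha\beta}=\delta_{\alpha\alpha'}u_{\alpha\beta},
\label{idempotents}\\
u_{\alpha'\beta'}u_{\alpha\beta}=0
\quad\text{if }\beta\ge\beta'\text{ and }\alpha<\alpha'.\label{order}
\end{gather}
Assume the claim for all indices less than $\gamma$. Then $u_{\gamma\beta}=0$ for
$\beta<\gamma$, so $P=\sum_{\beta\ge\gamma}u_{\gamma\beta}(P)$ by the surjectivity of
$c$. By \eqref{order}, $u_{\alpha\gamma}=0$ for $\alpha>\gamma$. If $\alpha<\gamma$
and $p\in u_{\alpha\gamma}(P)$, then \eqref{idempotents} gives
$c(p\o x_\gamma)=x_\alpha\o p=c(p\o x_\alpha)$, whence $p=0$. So $u_{\gamma\gamma}$
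is an injective idempotent, that is, the identity. The claim follows by
transfinite induction.

(c) Define $\rho:P\to L\o P$, $p\mapsto p\sw{-1}\o p\sw0$, by
$c(p\o\bar1)=\overline{p\sw{-1}}\o p\sw0$. This map is injective, $R$-linear and
$H$-colinear. By (b) and commutation with $\mu$,
$$c(p\o\bar h)=\overline{p\sw{-1}h}\o p\sw0\qquad(h\in L).$$
By the associativity of $A$, $\rho$ is therefore an algebra map. Commutation with
$\Delta$, applied to $\bar1$, gives $(\Delta\o\id)\rho=(\id\o\rho)\rho$. Applying
$\eps$ to the first factor and using injectivity, we get $(\eps\o\id)\rho=\id$.
Thus $P$ is a correspondence $H\cto L$. The formula
$c(p\o\lambda)=p\sw{-1}\cdot\lambda\o p\sw0$ holds on $k\oplus U$, hence on
$\Lambda$. So $A\cong B_L\#P$.
\epf

\begin{Thm}\label{whitehead}
For a correspondence $P:K\cto H$, in particular for a Hopf algebra map, the
following are equivalent:
\begin{enumerate}
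\item[(a)] $P^*:\cH_B(H)\to\cH_B(K)$ is bijective for every algebra $B$.
\item[(b)] $P^*$ is surjective for $B=B_K$ and injective for $B=B_H$.
\item[(c)] $P$ is homotopy invertible.
\end{enumerate}
\end{Thm}

\pf
Section 1 gives (c) $\Rightarrow$ (a), and (a) $\Rightarrow$ (b) is trivial. Assume
(b). By Theorem \ref{represent}, composition with $P$ is a surjection
$[H,K]\to[K,K]$ and an injection $[H,H]\to[K,H]$. The first fact provides $Q$ with
$Q\circ P\approx\id_K$. Then $P\circ Q\circ P\approx P$, and the second fact gives
$P\circ Q\approx\id_H$.
\epf

\section{Gradings and cores}

We now make condition (c) of Theorem \ref{whitehead} explicit under a finiteness
assumption.

\begin{Def}
The \emph{rank} of $H$ is $\rk H=\sum_S\dim\Ext^1(S,k)$, where $S$ runs through the
isomorphism classes of simple left $H$-comodules. We call $H$ \emph{admissible} if
it has finite rank and, in case $k$ is not perfect, is pointed or
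finite-dimensional.
\end{Def}

The rank is not changed by twisting. It is zero for cosemisimple and finite for
finite-dimensional Hopf algebras. If $H$ is pointed with group $G$, it is the
dimension of the infinitesimal braiding
\begin{equation}\label{braiding}
V=\bigoplus_{g\in G}\{x\in H\mid\Delta(x)=x\o1+g\o x\}/k(g-1).
\end{equation}

\begin{Lem}\label{rank}
Let $H=\bigoplus_{a\in\Q_{\ge0}}H(a)$ be a graded Hopf algebra of finite rank with
$K=H(0)\neq H$. Then $H_0\subset K$, $\rk K<\rk H$, and the degrees occurring in $H$
have a common denominator.
\end{Lem}

\pf
The coalgebra $H$ is a union of finite-dimensional graded subcoalgebras $C$. The
part of $C^*$ of non-zero degree is a nilpotent ideal, so $H_0\subset K$. For $a>0$
put
$$N_a=\{x\in H(a)\mid\Delta(x)\in H(a)\o K+K\o H(a)\},$$
and let $\Pi=\{a>0\mid N_a\neq0\}$. By induction on the finitely many degrees of
$C$, each of them is a sum of elements of $\Pi$.

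For $a\in\Pi$, the space $N_a$ is a non-zero right $K$-Hopf submodule of $H(a)$, so
its space $Q_a$ of coinvariants is non-zero. For $x\in Q_a$ we have
$\Delta(x)\in x\o1+K\o Q_a$. Hence the left comodule $H/k1$ contains the direct sum
of subcomodules $K/k1\oplus\bigoplus_{a\in\Pi}Q_a$. For simple $S$, the group
$\Ext^1(S,k)$ is the cokernel of $\Hom(S,K)=\Hom(S,H)\to\Hom(S,H/k1)$. It follows
that $\rk H\ge\rk K+|\Pi|$. So $\Pi$ is finite, and it is not empty.
\epf

For a finite-dimensional subcoalgebra $D\subset H_0$ define the wedge powers
$D^{(0)}=0$ and $D^{(n+1)}=\Delta^{-1}(D\o H+H\o D^{(n)})$. The $D^{(n)}$ form a
directed family $\mathcal D$ of subcoalgebras whose union is $H$.

\begin{Lem}\label{finite}
If $H$ has finite rank, every $C\in\mathcal D$ is finite-dimensional.
\end{Lem}

\pf
Assume that $W=D^{(n)}$ is finite-dimensional, and let $S$ be a simple left
comodule. Then $\Ext^1(S,W)\cong\Ext^1(W^*\o S,k)$ for the appropriate dual $W^*$,
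and this is finite-dimensional by induction on length. Since $\Hom(S,H)\cong S^*$,
the space $\Hom(S,H/W)$ is finite-dimensional. But $D^{(n+1)}/W$ is the sum of the
simple $D$-comodules contained in $H/W$.
\epf

\begin{Lem}\label{cleft}
Let $P:H\cto H$ be a correspondence over $k[t]$ with $[1]_*P\cong\id_H$. Then $P$ is
isomorphic to a twisted homomorphism $(\varphi,\sigma)$ over $k[t]$ which equals
$(\id,\eps\o\eps)$ at $t=1$. Moreover, $\varphi(C)\subset C[t]$ for all
$C\in\mathcal D$.
\end{Lem}

\pf
Let $S$ be a simple right $H$-comodule. By Lemma \ref{functor}~(3),
$\Hom(S,P)=F_P(S^*[t])$ is finitely generated and torsion-free over $k[t]$. So it
is free over the (non-commutative) principal ideal domain $\End(S)[t]$. The
sequence of comodules $0\to P\xrightarrow{t-1}P\to H\to0$ splits since $P$ is
injective. Comparing ranks, we get $\Hom(S,P)\cong\Hom(S,H)[t]$.

There is thus a $k[t]$-linear and $H$-colinear isomorphism from $H_0[t]$ to the
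socle of $P$. Extend its restriction to $H_0$ to a colinear map $\gamma:H\to P$. The
induced map $H[t]\to P$ is a map of injective comodules that is bijective on
socles, hence is bijective. After composing with a comodule automorphism of $H$, we
may assume that $\gamma$ is the identity at $t=1$. Then $\gamma(1)$ is a unit of
$k[t]$ with value 1 at $t=1$, so $\gamma(1)=1$. A Galois extension with a normal
basis is a crossed product \cite[7.2.2, 8.2.4]{M}. As $k[t]$ is central, $\gamma$
identifies $P$ with some ${}_\sigma H[t]$. This proves the first assertion.

Let $D$ be a simple subcoalgebra, and $D'\supset D$ a finite-dimensional
subcoalgebra with $\varphi(D)\subset D'[t]$. The transpose of $\varphi$ is an algebra
map $f:D'^*\to D^*[t]$ which is the restriction map at $t=1$. Its image therefore
spans the simple algebra $k(t)\o D^*$ over $k(t)$. So $\ker f$ is a prime ideal,
hence a maximal one. It is contained in $D^\perp$, as one sees at $t=1$. Thus
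$\ker f=D^\perp$, which means that $\varphi(D)\subset D[t]$. This property passes to
sums and wedges.
\epf

The gradings will come from a lemma of linear algebra. Let $W$ be a vector space
which is the union of a directed family of finite-dimensional subspaces $W_C$. Let
$x(t):W\to W[t]$ be a linear map sending each $W_C$ into $W_C[t]$, with $x(1)=\id$.
The closures of the images of the maps
$$\mathbb A^n\to\End(W_C),\qquad(t_1,\dots,t_n)\mapsto x(t_1)\cdots x(t_n),$$
form an increasing chain of geometrically integral varieties. The chain stops at a
closed submonoid $M_C$. For a $\Q_{\ge0}$-grading of $W$, we write $z^{\deg}$ for the
operator that multiplies $W(a)$ by $z^a$. Its coefficients lie in the monoid algebra
$Z=k[z^a\mid a\in\Q_{\ge0}]$.

\begin{Lem}\label{monoid}
Assume that $x(0)$ is not bijective and that one of the following holds:
\begin{enumerate}
\item $k$ is perfect.
\item $W$ has a finite-dimensional $x(t)$-stable subquotient $V$ such that, for all
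$b\in k$, every eigenvalue of $x(b)$ on $W$ is a product of eigenvalues of $x(b)$ on
$V$ (eigenvalues are taken in $\bar k$).
\end{enumerate}
Then $W$ has a $\Q_{\ge0}$-grading with $W(0)\neq W$ such that each $W_C$ is graded
and $z^{\deg}|_{W_C}\in M_C(Z)$.
\end{Lem}

\pf
A closed submonoid of an algebraic group is a subgroup. So $G_C=M_C\cap GL(W_C)$ is
a smooth connected group, dense in $M_C$. For $W_C\subset W_{C'}$ the restriction
$G_{C'}\to G_C$ is dominant, hence surjective.

(1) We use three facts on smooth connected linear groups
\cite[18.2, 11.3, 11.10, 11.14]{Bo}. There is a maximal torus defined over $k$. Over
an algebraically closed field the maximal tori are conjugate, and each semisimple
element lies in one of them. Surjections map maximal tori onto maximal tori.

Consider the families of smooth connected $k$-subgroups $T_C\subset G_C$ of the same
rank as $G_C$ such that each $T_{C'}$ maps onto $T_C$. A descending chain of such
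families becomes stationary at each $C$, so by Zorn's lemma there is a minimal
family. Its members are tori. Indeed, let $T$ be a maximal $k$-torus of some
$T_{C_0}$. For $W_C\supset W_{C_0}$, take the reduced identity component of the
inverse image of $T$ in $T_C$; it is a smooth $k$-group because $k$ is perfect. These
groups and their images form another such family, so $T=T_{C_0}$.

Let $\Omega$ be an algebraic closure of $k(t)$, and $v:\Omega^\times\to\Q$ a valuation
extending the order of vanishing at $t=0$. The elements of $T_C(\Omega)$ that are
conjugate in $G_C(\Omega)$ to the semisimple part of $x(t)|_{W_C}$ form a non-empty
set, which is finite since their eigenvalues are prescribed. The inverse limit of
these sets thus contains an element $s$. For a character $\chi$ of some $T_C$ over
$\bar k$, let $\nu(\chi)$ be the average of $v(\chi'(s))$ over the Galois conjugates
$\chi'$ of $\chi$. Then $\nu$ is additive, Galois invariant and compatible with the
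maps $T_{C'}\to T_C$.

If $\chi$ is a weight of $W_C$, then the $\chi'(s)$ are eigenvalues of $x(t)$. They
are integral over $k[t]$, so $\nu(\chi)\ge0$. For some $C$ the determinant of $x(t)$
on $W_C$ vanishes at $0$, so $\nu(\chi)>0$ for some weight. Give degree $\nu(\chi)$ to
the weight space of $\chi$. This grading descends to $k$, and $z^{\deg}|_{W_C}$ is the
point $\chi\mapsto z^{\nu(\chi)}$ of $T_C\subset M_C$.

(2) By (1) we may assume that $k$ is not perfect. Then it has an infinite finitely
generated subfield $k_0$ containing the coefficients of the characteristic
polynomial of $x(t)$ on $V$, viewed as a polynomial in two variables. As $k_0$ is a
function field of positive dimension, it has a non-trivial discrete valuation $v$
for which the non-zero coefficients are units. Extend it to a valuation
$v:\bar k^\times\to\Q$, and choose $b\in k_0^\times$ with $v(b)>0$.

The determinant $d(t)$ of $x(t)$ on $V$ satisfies $d(1)=1$ and $d(0)=0$, so
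$0<v(d(b))<\infty$. Hence the eigenvalues of $x(b)$ on $V$, and therefore on $W$, are
non-zero and have valuation $\ge0$, and one of them has positive valuation. In
particular $x(b)|_{W_C}\in G_C(k)$. Let $\nu:\bar k^\times\to\Q$ be the average of $v$
over conjugates over $k$. Give degree $\nu(\lambda)$ to the generalized eigenspace of
$x(b)$ for $\lambda$. This grading is defined over $k$ by primary decomposition. Since
$\nu$ is a homomorphism, $z^{\deg}|_{W_C}$ lies in the closed group generated by the
semisimple part of $x(b)|_{W_C}$, hence in $G_C$.
\epf

\begin{Prop}\label{key}
Let $H$ be admissible and let $P:H\cto H$ be a correspondence over $k[t]$ such that
$[1]_*P$ is invertible and $[0]_*P$ is not. Then $H$ is not minimal.
\end{Prop}

\pf
Composing with the inverse of $[1]_*P$, we may assume that $P=(\varphi,\sigma)$ is as
in Lemma \ref{cleft}. Then $\varphi$ is not bijective at $t=0$. Put
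$W=H\oplus H^{\o2}\oplus H^{\o2}$, and $W_C=C\oplus C^{\o2}\oplus C^{\o2}$ for
$C\in\mathcal D$; these subspaces are finite-dimensional by Lemma \ref{finite}. Let a
twisted endomorphism $(\psi,\tau)$ of $H$, over any commutative $k$-algebra, act on
$W$ by $\psi\oplus\theta\oplus\theta'$, where
\begin{align*}
\theta(h\o h')&=\psi(h\sw1)\o\psi(h'\sw1)\,\tau(h\sw2,h'\sw2),\\
\theta'(h\o h')&=\tau^{-1}(h\sw1,h'\sw1)\,\psi(h\sw2)\o\psi(h'\sw2).
\end{align*}
By \eqref{composition} this is a representation of the monoid of twisted
endomorphisms. It is faithful, since $\tau=(\eps\o\eps)\theta$ and
$\tau^{-1}=(\eps\o\eps)\theta'$. Let $x(t)$ be the operator of $(\varphi,\sigma)$.

We check that Lemma \ref{monoid} applies. This is clear if $k$ is perfect, or if $H$
is finite-dimensional (take $V=W$). Let $H$ be pointed with group $G$. Then $\varphi$
fixes $G$, and $\sigma=1$ on $G\times G$ because the units of $k[t]$ are constant. By
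\eqref{twistedhom}, $\varphi$ induces a Hopf algebra endomorphism $\gr\varphi$ of the
graded Hopf algebra associated with the coradical filtration, while $\theta$ and
$\theta'$ induce $\gr\varphi\o\gr\varphi$. With $V$ as in \eqref{braiding}, the iterated
coproduct embeds $(\gr H)(n)$ equivariantly into $V^{\o n}\o k[G]$. So condition (2)
holds.

Take the grading given by the lemma. An operator $\psi\oplus\theta\oplus\theta'$ comes
from a twisted endomorphism exactly when $\psi$, $(\eps\o\eps)\theta$ and
$(\eps\o\eps)\theta'$ satisfy the identities required of $\psi$, $\tau$ and
$\tau^{-1}$, including the two displayed formulas. Each of these identities, evaluated
at fixed elements, is a polynomial condition on the restriction of the operator to
some $W_C$. So is being block diagonal. These conditions hold for the products
$x(t_1)\cdots x(t_n)$, hence on $M_C$. Therefore $z^{\deg}$ comes from a twisted
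endomorphism $(\varphi_z,\sigma_z)$ over $Z$, where $\varphi_z=z^{\deg}|_H$.

Sending $z^a$ to $0$ for all $a>0$, we obtain a twisted endomorphism $(\pi,\tau)$ over
$k$ that acts as the projection onto $W(0)$. Thus
$(\pi,\tau)\circ(\varphi_z,\sigma_z)=(\pi,\tau)$, and so
\begin{equation}\label{coboundary}
\tau^{\varphi_z}*\sigma_z=\tau.
\end{equation}
By \eqref{composition} and \eqref{coboundary}, the twisted endomorphism
$(\id,\tau)\circ(\varphi_z,\sigma_z)\circ(\id,\tau^{-1})$ of $H^\tau$ equals
$(\varphi_z,\eps\o\eps)$. In other words, $H^\tau$ is a $\Q_{\ge0}$-graded Hopf algebra.

Put $K=H^\tau(0)$. At $z=0$, \eqref{coboundary} reads $\tau^\pi*\tau=\tau$. So $\tau$ is
trivial on $K\o K$, and $K$ is a Hopf subalgebra of $H$. If $K=H$, then
$\varphi_z=\id$, so $\sigma_z$ is trivial by \eqref{coboundary} and $W=W(0)$, which is
false. By Lemma \ref{rank}, a multiple of the grading is an $\N$-grading. Hence
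$H\searrow K\neq H$.
\epf

A \emph{core} of $H$ is a minimal Hopf algebra reached from $H$ by finitely many
collapses. If $H$ is admissible, then by Lemma \ref{rank} every chain of proper
collapses has length at most $\rk H$, and its terms are admissible and contain $H_0$.
In particular $H$ has a core.

\begin{Thm}\label{cores}
Let $H$ and $K$ be admissible, with cores $H'$ and $K'$.
\begin{enumerate}
\item Restriction $\cH_B(H)\to\cH_B(H')$ is bijective for all $B$.
\item Every homotopy invertible correspondence $K'\cto H'$ is invertible.
\item Any core of $H$ is isomorphic to a twist of $H'$.
\item Some correspondence $K\cto H$ induces bijections $\cH_B(H)\to\cH_B(K)$ for all
$B$ if and only if the comodule categories of $K'$ and $H'$ are equivalent as
$k$-linear monoidal categories.
\end{enumerate}
\end{Thm}

\pf
(1) follows from Proposition \ref{collapse}.

(2) The relation $\sim$ is symmetric, by $t\mapsto1-t$. So by Proposition \ref{key}, a
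correspondence homotopic to the identity of a minimal admissible Hopf algebra is
invertible. If $Q$ is a homotopy inverse of $P:K'\cto H'$, then $Q\circ P$ and
$P\circ Q$ are thus invertible, and so is $P$.

(3) By Proposition \ref{collapse}, two cores of $H$ are linked by a homotopy invertible
twisted homomorphism $(\varphi,\sigma)$. By (2), $\varphi$ is bijective.

(4) By Theorem \ref{whitehead} and Proposition \ref{collapse}, the first condition says
that there is a homotopy invertible correspondence $K'\cto H'$. Now apply (2).
\epf

The result announced in the introduction is the case $K=k[G]$ of the following.

\begin{Thm}\label{main}
Let $H$ be admissible, for instance pointed of finite rank, and let $K\subset H$ be a
cosemisimple Hopf subalgebra. The following are equivalent:
\begin{enumerate}
\item[(a)] Restriction $\cH_B(H)\to\cH_B(K)$ is bijective for every algebra $B$.
\item[(b)] It is surjective for $B=B_K$ and injective for $B=B_H$.
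\item[(c)] There is a chain $H=H^0\searrow H^1\searrow\dots\searrow H^n=K$ with
$n\le\rk H$.
\item[(d)] $K$ is the only core of $H$.
\end{enumerate}
\end{Thm}

\pf
We have already seen that (d) $\Rightarrow$ (c) $\Rightarrow$ (a) $\Leftrightarrow$ (b).
Assume (a), and let $H'$ be a core of $H$. Then $K\subset H_0\subset H'$. By Theorems
\ref{whitehead} and \ref{cores}~(1), the inclusion $K\subset H'$ is homotopy invertible.
The Hopf algebra $K$ is admissible of rank 0, hence minimal. By Theorem
\ref{cores}~(2) the inclusion is invertible, so $K=H'$.
\epf

\section{Examples from Lie algebras and quantum groups}

Twisting does not change a cocommutative Hopf algebra. In characteristic 0, the
gradings of the Hopf algebra $U(\mathfrak g)$ are those of the Lie algebra
$\mathfrak g$ of its primitive elements, and $\rk U(\mathfrak g)=\dim\mathfrak g$. Theorem
\ref{main} therefore takes the following form.

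\begin{Cor}
Let $\mathfrak g$ be a finite-dimensional Lie algebra in characteristic $0$. Then
$\cH_B(U(\mathfrak g))$ has one element for every $B$ if and only if there is a chain
$\mathfrak g=\mathfrak g^0\supset\dots\supset\mathfrak g^n=0$ in which each term is the part
of degree $0$ for some $\N$-grading of the preceding one.
\end{Cor}

\begin{Expls}
(1) A Borel subalgebra $\mathfrak b$ of a split simple Lie algebra satisfies the
condition: the grading by height leads to a Cartan subalgebra, which can then be put
in degree 1. But $U(\mathfrak b)$ does not collapse onto $k$ in one step, since
$\mathfrak b$ is not nilpotent.

(2) If $\mathfrak g\neq0$ is semisimple, the condition fails, because the positive part
of a grading is a nilpotent ideal. It also fails for the nilpotent Lie algebra of
\cite{DL}, all of whose derivations are nilpotent.

(3) In characteristic $p$, the Hopf algebra $k[x]/(x^p-x)$ with $x$ primitive has no
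non-zero nilpotent ideal, so it is minimal. Thus \eqref{restriction} need not be
bijective for finite-dimensional pointed $H$.
\end{Expls}

In infinite rank, the conclusion of the Kassel--Schneider theorem can hold although
no collapse is available.

\begin{Prop}
In characteristic $0$ there is a finitely generated, pointed and minimal Hopf algebra
$H\neq k[G]$ such that \eqref{restriction} is bijective for all $B$.
\end{Prop}

\pf
Let $\mathfrak g=k[s]^2\oplus kz$, where $z$ is central and $[w,w']=\det(w(0),w'(0))\,z$
for $w,w'\in k[s]^2$. Let $G$ be the group of automorphisms of $\mathfrak g$ generated by
the matrices
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&s\\0&1\end{pmatrix},$$
and by $\gamma:w=(w_1,w_2)\mapsto w+w_1(1)z$, all four fixing $z$. The three matrices
generate the algebra $M_2(k[s])$. Hence $H=U(\mathfrak g)\#k[G]$ is finitely generated.
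The formulas
$$\Phi(w)=\bigl((1-s)t+st^2\bigr)w,\qquad\Phi(z)=t^2z$$
define a Lie algebra map $\mathfrak g\to\mathfrak g[t]$, as one sees at $s=0$. It commutes
with the matrices, and also with $\gamma$, as one sees at $s=1$. So it extends to a
homotopy from the projection $H\to k[G]\subset H$ to $\id_H$, and \eqref{restriction} is
bijective.

An $\N$-grading of $H$ has $G$ in degree 0, so it induces a $G$-stable grading of
$\mathfrak g$. The ideal $kz=[\mathfrak g,\mathfrak g]$ has some degree $d'$. The commutant of
$G$ on $\mathfrak g/kz$ is $k[s]$, which has no non-trivial idempotent, so $\mathfrak g/kz$
lies in a single degree $d$. The bracket gives $d'=2d$, and the map
$\gamma-\id:\mathfrak g/kz\to kz$ gives $d'=d$. The grading is therefore trivial. Since $H$
is cocommutative, it is minimal.
\epf

Next we show that \eqref{restriction} can already fail to be bijective for Galois
objects. Let $H$ be generated by $X,Y,Z$ with
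$$[X,Y]=0,\qquad[Z,X]=X,\qquad[Z,Y]=0,$$
where $X,Y$ are primitive and $\Delta(Z)=Z\o1+X\o Y+1\o Z$. This Hopf algebra is taken
from Zhuang's classification \cite{Z}. It is connected, so $G=1$.

\begin{Prop}
The set $\cH_k(H)$ has at least two elements.
\end{Prop}

\pf
Let $A$ be an $H$-Galois extension of $k$ over $R$, with coaction $\delta$. As $A$ is
injective, it contains elements $x,y,z$ with
\begin{equation}\label{xyz}
\begin{gathered}
\delta(x)=x\o1+1\o X,\qquad\delta(y)=y\o1+1\o Y,\\
\delta(z)=z\o1+x\o Y+1\o Z.
\end{gathered}
\end{equation}
The elements $c=[x,y]$, $[z,x]-x$ and $[z,y]-cy$ are coinvariant, so they lie in $R$.
Also $c$ depends only on $A$, since $x$ and $y$ are unique modulo $R$. The Jacobi
identity gives $0=[z,c]=c+c^2$. Hence $c\in\{0,-1\}$ is a homotopy invariant. It is 0
for $A=H$.

Now let $A$ be the Ore extension of the Weyl algebra given by $[x,y]=-1$, $[z,x]=x$,
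$[z,y]=-y$. The formulas \eqref{xyz} make it a comodule algebra. The maps $Y\mapsto y$
and $X\mapsto x$, $Z\mapsto z$ are colinear algebra maps on the right coideal subalgebras
generated by $Y$ and by $X,Z$. So $Y^iX^jZ^l\mapsto y^ix^jz^l$ is a colinear bijection
$H\to A$. It is convolution invertible because $H$ is connected. Thus $A$ is a cleft
Galois extension of $k$ with $c=-1$.
\epf

We finish with quantum groups. Let $k$ have characteristic 0 and let $q\in k$ be a root
of unity of odd order $\ell\ge3$. Let $U$ be Lusztig's algebra of divided powers
\cite{Lu} for a simple Lie algebra $\mathfrak g$, specialized at $q$. It is pointed, and
its group $G$ is generated by the $K_i$; as in \cite{Lu}, we do not impose $K_i^\ell=1$.
The next result contrasts with Theorem 4.5 and Remark 4.6 of \cite{KS}, which treat the
unrestricted and the small quantum groups.

\begin{Thm}
For the finite-dimensional algebra $B=B_{k[G]}$, the map $\cH_B(U)\to\cH_B(k[G])$ is not
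surjective.
\end{Thm}

\pf
Let $E,F,K$ be the generators attached to a short simple root, and put
$\beta=(q-q^{-1})^{-1}$. We use the following standard facts (\cite{Lu},
\cite[1.3, 4.9]{J}). The element $K$ has order $2\ell$, the divided powers $E^{(n)}$ are
non-zero, $F^\ell=0$, and
\begin{gather*}
KE^{(n)}=q^{2n}E^{(n)}K,\qquad KF=q^{-2}FK,\\
[E^{(n)},F]=\beta E^{(n-1)}(q^{n-1}K-q^{1-n}K^{-1}),\\
\Delta(E^{(n)})=\sum_{a+b=n}q^{ab}E^{(a)}K^b\o E^{(b)},\qquad
\Delta(F)=F\o K^{-1}+1\o F.
\end{gather*}

Suppose that the map is surjective. By Theorem \ref{represent} there is $P:U\cto k[G]$
whose restriction to $k[G]$ is homotopic to the identity. The left coaction is a
$G$-grading of $P$, whose components are injective $U$-comodules. For $g\in G$, the
space $P^g=\{p\mid\delta(p)=p\o g\}$ is spanned by a unit. Its degree is a homotopy
invariant of the restriction, because over $k[t]$ the corresponding module is free of
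rank one. So this degree is $g$. We will repeatedly use that \emph{an element of $P^g$
of degree different from $g$ is zero}.

Let $\kappa$ span $P^K$. By injectivity there are $e$ of degree $K$ and $f$ of degree 1
with $\delta(e)=e\o1+\kappa\o E$ and $\delta(f)=f\o K^{-1}+1\o F$. One finds successively
that
$$\kappa e-q^2e\kappa\in P^K,\quad\kappa f-q^{-2}f\kappa\in P^1,\quad
[e,f]-\beta\kappa\in P^{K^{-1}},\quad f^\ell\in P^{K^{-\ell}},$$
and that each of these elements vanishes, their degrees being $K^2$, $K$, $K$ and $1$.
For $0\le a<\ell$ put $e^{(a)}=e^a/[a]!$, and put $e^{(-1)}=0$. Then
\begin{equation}\label{ef}
[e^{(a)},f]=\beta q^{a-1}e^{(a-1)}\kappa.
\end{equation}

The map $E^{(a)}K^{\ell-a}\mapsto e^{(a)}\kappa^{\ell-a}$ $(0\le a<\ell)$ is colinear, with
values in degree $K^\ell$. Extending it to $E^{(\ell)}$, we get an element $x$ of degree
$K^\ell$ with
$$\delta(x)=x\o1+\sum_{a+b=\ell,\ b\ge1}q^{ab}e^{(a)}\kappa^b\o E^{(b)}.$$
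The commutator of $e^{(a)}\kappa^b\o E^{(b)}$ with $\delta(f)$ is
$$\beta q^{a-1-2b}e^{(a-1)}\kappa^{b+1}\o E^{(b)}K^{-1}
+\beta e^{(a)}\kappa^b\o E^{(b-1)}(q^{b-1}K-q^{1-b}K^{-1}).$$
Multiply by $q^{ab}$, sum, and put $y=\beta q^{-1}e^{(\ell-1)}\kappa$. The terms ending in
$K$ add up to $\delta(y)$, and those ending in $K^{-1}$ telescope to $-y\o K^{-1}$. Hence
$[x,f]-y\in P^{K^{-1}}$. This element has degree $K^\ell\neq K^{-1}$, so $[x,f]=y$.

Let $w$ be the last non-zero power of $f$. Since $f^\ell=0$ and $fw=0$,
$$0=[x,f^\ell]\,w=\sum_{j=0}^{\ell-1}f^jyf^{\ell-1-j}w=f^{\ell-1}yw.$$
But \eqref{ef} gives $fe^{(a)}\kappa^jw=-\beta q^{a-1}e^{(a-1)}\kappa^{j+1}w$. So
$f^{\ell-1}yw$ is a non-zero multiple of $\kappa^\ell w\neq0$, a contradiction.
\epf

\end{document}
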